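\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{The failure of the zero--one law for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question of whether finite groups obey a first order zero--one law. For a sentence $\sigma$, let $\mu_N(\sigma)$ be the proportion of the groups of order at most $N$ which satisfy $\sigma$. We give a sentence for which $\mu_N(\sigma)$ has lower limit $0$ and upper limit $1$. The numbers which do occur as limits are exactly the limit-computable reals in $[0,1]$, and the almost sure theory of finite groups is $\Pi^0_3$-complete.

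By a recent theorem of Su and Xia, a typical finite group is a $2$-group of class two. We study it by counting, with $|G/Z(G)|$ and $|Z(G)|$ as the two scales. The first scale is comparable to the square of the second, and this lets us define coordinates and arithmetic inside the group. It also follows that, on almost all finite groups, first order logic captures uniform $\mathrm{AC}^0$, fixed point logic captures polynomial time, and a bounded number of variables suffices to describe the isomorphism type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zero--one law of Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and Fagin \cite{Fagin} says that a first order sentence in a finite relational language holds either in almost all finite structures or in almost none. Moreover, one can decide which. Such laws were later proved for $K_n$-free graphs \cite{KPR} and for partial orders \cite{Compton}, in each case by way of a structure theorem for the typical member of the class. For finite abelian groups the probabilities still converge, although not always to $0$ or $1$ (see \cite{Burris}).

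For the class of all finite groups, put
\begin{equation}
\mu_N(\sigma)=\frac{|\{G: |G|\leq N,\ G\models\sigma\}|}{|\{G:|G|\leq N\}|},
\end{equation}
where groups are counted up to isomorphism. (Groups of order exactly $N$ give no limit law for a trivial reason, since $N$ may be prime.) It was asked in \cite{MO} whether $\mu_N(\sigma)$ always tends to $0$ or $1$. The first obstacle was the lack of a structure theorem. The enumerations of Higman \cite{Higman}, Sims \cite{Sims} and Pyber \cite{Pyber} give only the leading term of the logarithm of the number of groups. This obstacle has now been removed by Su and Xia \cite{SX}, who show that almost all finite groups are $2$-groups of class two; see also Li and Qiao \cite{LQ26} for the dominance of $2$-groups. What remains is to understand the first order theory of a random commutator map $b\colon V\times V\to W$, where $V=G/Z(G)$ and $W=Z(G)$.

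Our counting resembles that in the work of Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW} on multidimensional asymptotic classes. Their idea is to regard the sizes of the sorts as separate scales, and to express the size of a definable set in these scales by counting fibres one variable at a time. They carry this out for bilinear forms in \cite[Section 3.3]{AMSW}. A class is tame in their sense when each definable family takes boundedly many approximate sizes, and \cite[Lemma 2.1.6]{AMSW} isolates the way in which this can fail.

For a commutator map, a fibre count suggests that the centraliser of $k$ elements has size of the order of $|V|/|W|^k$. In a typical group $|V|/|W|^2$ lies between $1/16$ and $1/2$, so for $k=2$ this monomial has dimension zero. Centralisers of pairs therefore fluctuate, and a few exceptional pairs give definable spaces of dimension about $\sqrt{\log|G|}$. A second fibre count shows that \emph{every} linear map between two such spaces is named by a group element. We use these maps to put coordinates on $V$ and $W$.

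The main results follow, with pointers to the statements in the text. The first answers the question of \cite{MO}.

\begin{thrm}\label{A}~
\begin{enumerate}[(i)]
\item {\rm(Corollary~\ref{parity}.)} There is a sentence $\sigma$ such that $\mu_N(\sigma)$ tends to $1$ as $N\to\infty$ with $\lfloor\log_2N\rfloor$ even, and to $0$ as $N\to\infty$ with $\lfloor\log_2N\rfloor$ odd. Thus finite groups satisfy neither a zero--one law nor a convergence law.
\item {\rm(Corollary~\ref{limits}(i).)} A real number is $\lim_N\mu_N(\sigma)$ for some $\sigma$ if and only if it is the limit of a computable sequence of rationals in $[0,1]$.
\item {\rm(Corollary~\ref{limits}(ii).)} The set of $\sigma$ with $\mu_N(\sigma)\to1$ is $\Pi^0_3$-complete.
\end{enumerate}
\end{thrm}

The second describes how much can be said about a typical group in the language of groups.

\begin{thrm}\label{B}
There is a class $\cF$ of finite $2$-groups, defined by one sentence, such that $\mu_N(\cF)\to1$ {\rm(Corollary~\ref{density})} and the following hold.
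\begin{enumerate}[(i)]
\item {\rm(Theorem~\ref{mso}.)} Every monadic second order statement about the first $\log_2|G|$ natural numbers, with order, addition and multiplication, is equivalent on $\cF$ to a first order statement about $G$.
\item {\rm(Theorem~\ref{capture}.)} On $\cF$, first order logic captures uniform $\mathrm{AC}^0$, and least fixed point logic captures polynomial time.
\item {\rm(Theorem~\ref{variables}.)} For some $k$, each member of $\cF$ is determined among finite groups by a sentence with $k$ variables.
\item {\rm(Corollary~\ref{mac}.)} A weak multidimensional asymptotic class contains only finitely many members of $\cF$.
\end{enumerate}
\end{thrm}

The theorem of Su and Xia, stated as Fact~\ref{SX} below, is the only deep input. If $\mu_N$ is computed within the class of $2$-groups of nilpotency class at most two, then all our results hold without it.

Refuting a convergence law by interpreting arithmetic is a strategy due to Kaufmann and Shelah \cite{KS}. It was applied by Compton, Henson and Shelah \cite{CHS} to a random binary function, and by Shelah and Spencer \cite{SS} to sparse random graphs, where rational exponents play the role of our relation between $|V|$ and $|W|$. Macpherson and Tent \cite{MT} showed by counting that, for odd $p$, the generic group of class two and exponent $p$ is not pseudofinite, which already indicates that Fagin's method of extension axioms will not apply.

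Theorem~\ref{B}(ii) and (iii) are analogues for groups of results of Hella, Kolaitis and Luosto \cite{HKL} and Babai, Erd\H{o}s and Selkow \cite{BES} on random graphs. For random graphs, however, first order logic itself is far weaker than $\mathrm{AC}^0$. Part (iii) bounds the Weisfeiler--Leman dimension, in the sense of Brachter and Schweitzer \cite{BS}, of almost all finite groups. Fixing a few vectors in order to rigidify a random alternating map is an idea from the average-case isomorphism test of Li and Qiao \cite{LQ17}. What is new here is that boundedly many parameters yield coordinates through fixed first order formulas.The paper is arranged as follows. Section~\ref{typical} reduces the problem to random quadratic maps with $\dim V$ close to $2\dim W$. Section~\ref{random} finds the exceptional centralisers, and Section~\ref{frames} builds coordinates from them. Theorem~\ref{A} is proved in Section~\ref{laws}, and the proof of Theorem~\ref{B} is completed in Section~\ref{descr}. Section~\ref{further} contains some questions.

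\subsection{Notation, conventions, and logical background}
Groups are finite and vector spaces are over $\F_2$. We write $[n]=\{0,\ldots,n-1\}$, and regard $+$ and $\times$ as ternary relations on $[n]$. Unless a group of order $2^m$ is under discussion, $m$ denotes $\lfloor\log_2N\rfloor$. Asymptotic notation refers to $m\to\infty$ and is uniform in all other quantities. The notation $\mu_N$ is also used for classes of groups.

The word `definable' allows parameters, and quotients by definable equivalence relations. It is always meant uniformly: neither the formulas nor the number of parameters depend on the structure. For descriptive complexity we refer to \cite{Immerman}, and for the arithmetical hierarchy to \cite{Soare}.

\section{Typical finite groups}\label{typical}

The methods of this section go back to Higman \cite{Higman}, and related estimates appear in \cite{HM,LQ26,SX}. We claim no novelty for it, but give proofs in the form we need.

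\subsection{Key definitions}

Let $V=\F_2^d$ and $W=\F_2^w$. A map $q\colon V\to W$ is \emph{quadratic} if its \emph{polarisation} $b(x,y)=q(x+y)+q(x)+q(y)$ is bilinear, in which case $b$ is alternating. Write $\Quad(d,w)$ for the set of quadratic maps and $\Alt(d,w)$ for the set of alternating bilinear maps. A quadratic map is specified by its polarisation and its values on a basis, and these data are arbitrary. Hence
\[
|\Quad(d,w)|=2^{e(d,w)},\qquad\text{where } e(d,w)=wd(d+1)/2 .
\]

Given $q$, choose a bilinear map $c\colon V\times V\to W$ with $c(x,x)=q(x)$. Let $G_q$ be the set $V\times W$ with multiplication
\begin{equation}\label{product}
(x,z)(x',z')=(x+x',\,z+z'+c(x,x')).
\end{equation}
In this group, squaring induces $q$ and commutation induces $b$. Conversely, in any central extension of $W$ with quotient $V$, squaring induces a quadratic map $q$. The extension is then isomorphic to $G_q$, as the two groups have the same power-commutator presentation.

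If the values of $b$ span $W$, then $W=G_q'$. So the orbits of $\Gamma=\GL(V)\times\GL(W)$ on such $q$ correspond bijectively to the isomorphism types of the resulting groups.

\begin{fact}[Su and Xia \cite{SX}]\label{SX}
Among the isomorphism types of groups of order at most $N$, the proportion which are $2$-groups of nilpotency class at most two tends to $1$ as $N\to\infty$.
\end{fact}

\subsection{Automorphisms of random bilinear maps}

\begin{lemma}\label{moved}
Let $\alpha\in\GL(V)$, and suppose that $\alpha-1$ has rank $r\geq1$. Then there is a subspace $X$ with $X\cap\alpha X=0$ and $\dim X\geq r/3$.
\end{lemma}

\begin{proof}
Take $X$ of largest dimension $t$ with $X\cap\alpha X=0$. Then $t\geq1$, as $\alpha\neq1$. Put $Y=X+\alpha X$. By maximality, $v$ and $\alpha v$ are dependent modulo $Y$ for every $v$. Thus $V$ is the union of $Y$, $\alpha^{-1}Y$ and $(\alpha-1)^{-1}Y$, and one of these has codimension at most $1$. In each case $r\leq2t+1\leq3t$.
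\end{proof}

\begin{lemma}\label{rigid}
Suppose that $d,w\geq m/10$ and $d+w\leq m$, and let $b$ be uniformly distributed in $\Alt(d,w)$. Then $\sum_{1\neq g\in\Gamma}\Pr(g\text{ fixes }b)=o(1)$.
\end{lemma}

\begin{proof}
Let $g=(\alpha,\gamma)\neq1$, so that $g$ fixes $b$ if and only if $b(\alpha x,\alpha y)=\gamma b(x,y)$ for all $x,y$. Let $r$ be the larger of the ranks of $\alpha-1$ and $\gamma-1$, and put $t=\lceil r/6\rceil$.

Suppose that $\alpha-1$ has rank $r$. By Lemma~\ref{moved} there is $X$ of dimension $t$ with $X\cap\alpha X=0$. Let $Z$ be a complement to $X+\alpha X+\alpha^{-1}X$, so that $\dim Z\geq d/2-3$. Both $Z$ and $\alpha Z$ meet $X\oplus\alpha X$ trivially. Hence $X\wedge Z$ and $\alpha X\wedge\alpha Z$ are independent subspaces of $\Lambda^2V$, each of dimension $t\dim Z$. If $g$ fixes $b$, then the values of $b$ on the first determine its values on the second. This has probability at most $2^{-wt\dim Z}$.

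Otherwise $\gamma-1$ has rank $r$. Applying Lemma~\ref{moved} to the transpose of $\gamma$, choose $\Lambda\leq W^*$ of dimension $t$ with $\Lambda\cap\Lambda\gamma=0$. If $g$ fixes $b$, then the forms $\lambda b$, for $\lambda\in\Lambda$, determine the forms $\lambda\gamma b$. This has probability at most $2^{-td(d-1)/2}$.

For large $m$, both bounds are at most $2^{-3rm}$. At most $2^{2rd+2rw}\leq2^{2rm}$ elements $g$ have a given value of $r$, and the lemma follows on summing over $r\geq1$.
\end{proof}

\begin{corollary}\label{orbits}
Under the same hypotheses, let $\Omega$ be $\Alt(d,w)$ or $\Quad(d,w)$, let $H\leq\Gamma$, and let $S\subseteq\Omega$ be $H$-invariant. Then $H$ has $(|S|+o(|\Omega|))/|H|$ orbits on $S$.
\end{corollary}

\begin{proof}
Apply the orbit counting lemma. In the second case, note that an element fixing $q$ fixes its polarisation, and that the polarisation of a uniformly random $q$ is uniformly distributed.
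\end{proof}

\subsection{The two scales}

Put
\[
D_m=\{(d,w): d+w=m,\ 1\leq 2w-d\leq4\}.
\]
This set has two elements if $m\equiv2\pmod 3$, and one otherwise.

\begin{theorem}\label{model}
There are weights $\pi_{d,w}\geq0$, summing to $1$ over each $D_m$, such that for every isomorphism-closed class $\cP$ of groups,
\[
\mu_N(\cP)=\sum_{(d,w)\in D_m}\pi_{d,w}\Pr(G_q\in\cP)+o(1),
\]
where $q$ is uniformly distributed in $\Quad(d,w)$.
\end{theorem}

\begin{proof}
By Fact~\ref{SX} we need only count $2$-groups of class at most two and order at most $2^m$. If $n=d+w$ and $d=2n/3+x$, then
\begin{equation}\label{exponent}
\begin{split}
e(d,w)&=\tfrac{2}{27}n^3+\tfrac19n^2-\tfrac12x^2(n+x)-\tfrac16nx-\tfrac12x^2\\
&\leq\tfrac{2}{27}n^3+\tfrac19n^2-\tfrac16n(x^2+x),
\end{split}
\end{equation}
since $n+x\geq n/3$. The values of a random $b$ fail to span $W$ with probability at most $2^{w-d(d-1)/2}$. Thus a pair in $D_m$ already gives at least
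\begin{equation}\label{lower}
2^{e(d,w)-d^2-w^2-1}=2^{\frac2{27}m^3-\frac49m^2+O(m)}
\end{equation}
groups. Call a family \emph{negligible} if its size divided by \eqref{lower} tends to $0$.

Let $G$ be one of the groups to be counted. Put $A=G'$ and $Q=G/A$. Let $|A|=2^w$, let $Q$ be a product of $d$ non-trivial cyclic groups, and put $n=d+w\leq m$. There are $2^{O(m)}$ possibilities for the isomorphism types of $Q$ and $A$. Given these, $G$ is determined by $d(d-1)/2$ commutators and $d$ powers of generators, all lying in $A$. This leaves at most $2^{e(d,w)}$ possibilities.

If $n\leq m-3$, then \eqref{exponent} gives $e(d,w)\leq\frac2{27}m^3-\frac59m^2+O(m)$, so these groups are negligible. So are those with $n\geq m-2$ and $|x|\geq m^{2/3}$. Hence we may assume that $n\geq m-2$, $d=2m/3+o(m)$ and $w=m/3+o(m)$.

\medskip
\noindent\textsc{Case 1.} $n\leq m-1$.

Since $|Q|\leq2^{d+2}$, we have $Q=Q_1\times Q_2$, where $Q_1$ is elementary abelian of rank $d_1\geq d-2$, and $Q_2$ is cyclic or $C_4\times C_4$. Commutators with elements of $Q_1$ lie in $A_1=\{z\in A:z^2=1\}$. At most one other commutator of generators is needed to generate $A$, and its order divides $4$. So $|A:A_1|\leq2$.

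We may therefore apply Corollary~\ref{orbits} to the action of $\GL(Q_1)$ on alternating maps $Q_1\times Q_1\to A_1$. Choosing generators so that this part of the commutator map is an orbit representative, we see that each pair $(Q,A)$ gives $O(2^{e(d,w)-d_1^2})$ groups. By \eqref{exponent},
\[
e(d,w)-d_1^2\leq\tfrac2{27}m^3-\tfrac19m^2-\tfrac49m^2+o(m^2),
\]
so this case is negligible.

\medskip
\noindent\textsc{Case 2.} $n=m$.

Now $Q$ is elementary abelian, and hence so is $A$. Thus $G\cong G_q$ for some $q\in\Quad(d,w)$ whose polarisation spans $W$. By Corollary~\ref{orbits}, the number of these groups which lie in $\cP$ is
\[
\kappa\,2^{E(d,w)}\big(\Pr(G_q\in\cP)+o(1)\big),
\]
where $E(d,w)=e(d,w)-d^2-w^2$ and $\kappa=\prod_{i\geq1}(1-2^{-i})^{-2}$. Writing $\delta=2w-d$, we have
\[
E(d+1,w-1)-E(d,w)=\tfrac12(d+1)(\delta-4)+\delta-1 .
\]
This step lowers $\delta$ by $3$. It raises $E$ by at least $m/4$ when $\delta\geq5$, and lowers $E$ by at least $m/4$ when $\delta\leq3$. So the pairs outside $D_m$ contribute a proportion $O(m2^{-m/4})$ of the total. Take $\pi_{d,w}$ proportional to $2^{E(d,w)}$.
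\end{proof}

\section{Definable sets in a random bilinear map}\label{random}

Throughout this section $(d,w)\in D_m$, and we put
\[
\delta=2w-d\in\{1,2,3,4\},\qquad n=w-\delta-1,\qquad j=\big\lfloor\sqrt{w/10}\big\rfloor .
\]

\subsection{Sizes of kernels}

\begin{lemma}\label{kernels}~
\begin{enumerate}[(i)]
\item A uniformly random linear map $\F_2^n\to\F_2^{n+\delta}$ has kernel of dimension exactly $i$, where $0\leq i\leq n$, with probability at least $2^{-i(i+\delta)-2}$. Conditional on this event, its kernel and its image are each uniformly distributed among the subspaces of the appropriate dimension.
\item A uniformly random $t$-dimensional subspace of $\F_2^k$ meets a given $u$-dimensional subspace non-trivially with probability at most $2^{t+u-k}$.
\item A uniformly random linear map $\F_2^k\to\F_2^l$ fails to be surjective with probability at most $2^{l-k}$.
\end{enumerate}
\end{lemma}

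\begin{proof}
For (i), fibre over the kernel. There are at least $2^{i(n-i)}$ possible kernels, and each belongs to at least $\frac14\cdot2^{(n-i)(n+\delta)}$ maps. Divide by $2^{n(n+\delta)}$. The last assertion follows by symmetry. Part (ii) is a union bound over the non-zero vectors of the given subspace, and (iii) is a union bound over the non-zero functionals on $\F_2^l$.
\end{proof}

\subsection{Spaces of linear maps}

Let $b\in\Alt(d,w)$ and $0\neq a\in V$. Put
\[
K=\{v\in V:b(v,a)=0\},\qquad \bar K=K/\langle a\rangle .
\]
Then $b$ induces an alternating map $\bar b\colon\bar K\times\bar K\to W$. For $y\in V$ with $b(a,y)\neq0$, the map $v\mapsto b(v,y)$ induces a linear map
\[
M_y\colon\bar K\to W/\langle b(a,y)\rangle .
\]
The kernel of $M_y$ is isomorphic to the centraliser in $V$ of the pair $a,y$. If $b(a,\cdot)$ is surjective, then the domain and codomain of $M_y$ have dimensions $n$ and $n+\delta$. It is here that the relation between the two scales enters.

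\begin{definition}\label{configuration}
A \emph{configuration} for $b$ consists of $a,y_0,\ldots,y_4\in V$, with all $b(a,y_s)\neq0$, and subspaces $W_1,\ldots,W_4$ of $W$, subject to the conditions below. For $1\leq s,t\leq4$ we write $A_s=\ker M_{y_s}$ and $C_t=W/W_t$, and define
\[
\Phi_{st}\colon\bar K\to\Hom(A_s,C_t),\qquad\Phi_{st}(v)(x)=\bar b(v,x)+W_t .
\]
\begin{enumerate}
\item[\bf(C1)] The map $b(a,\cdot)\colon V\to W$ is surjective, and $M_{y_0}$ is injective.
\item[\bf(C2)] For each $s$ we have $\dim A_s=\dim C_s=j$, and $W_s$ is spanned by $b(K,y_s)$ together with at most four further vectors.
\item[\bf(C3)] Each $\Phi_{st}$ is surjective.
\item[\bf(C4)] The kernels of the sixteen maps $\Phi_{st}$ have zero intersection.
\end{enumerate}
\end{definition}

By (C1), an element $v\in K$ with $b(v,y_0)=0$ lies in $\langle a\rangle$, and hence is $0$. Thus both
\begin{equation}\label{embeddings}
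K\to W,\ v\mapsto b(v,y_0)\qquad\text{and}\qquad V\to W^2,\ v\mapsto(b(v,a),b(v,y_0))
\end{equation}
are injective. In particular, if $b$ has a configuration and is the polarisation of $q$, then $Z(G_q)=W$.

\begin{theorem}\label{exists}
A uniformly random $b\in\Alt(d,w)$ has a configuration with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Fix $a\neq0$. We reveal $b$ in three stages.

First reveal $b(a,\cdot)$. It is a uniformly random map $V/\langle a\rangle\to W$, so by Lemma~\ref{kernels}(iii) it is surjective with probability $1-o(1)$. Assume this, and choose decompositions $K=\langle a\rangle\oplus K_0$ and $V=K\oplus L$. Then $\dim K_0=n$ and $\dim L=w$. Choose independent subspaces $L_0,\ldots,L_4$ of $L$, each of dimension $\lfloor w/5\rfloor$. Conditional on $b(a,\cdot)$, the restrictions of $b$ to $K_0\times L_0,\ldots,K_0\times L_4$ and $K_0\times K_0$ are independent and uniformly distributed, the last among alternating maps.

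Next reveal $b$ on $K_0\times L_s$, for $s=0,\ldots,4$ in turn. For $0\neq y\in L$, let $\Lambda_y\leq W^*$ be the annihilator of $b(K,y)$.

\begin{claim}\label{special}
With probability $1-o(1)$ there are non-zero $y_s\in L_s$ such that $M_{y_0}$ is injective, the spaces $A_s=\ker M_{y_s}$ $(1\leq s\leq4)$ are independent and of dimension $j$, and the spaces $\Lambda_{y_1},\ldots,\Lambda_{y_4}$ are independent.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $1\leq s\leq4$ and that $y_0,\ldots,y_{s-1}$ have been chosen. Call a non-zero $y\in L_s$ \emph{good} if $\ker M_y$ has dimension $j$ and meets $A_1+\dots+A_{s-1}$ trivially, and $\Lambda_y$ meets $\Lambda_{y_1}+\dots+\Lambda_{y_{s-1}}$ trivially.

The map $M_y$ is uniformly distributed. Conditional on its kernel having dimension $j$, the space $\Lambda_y$ is a uniformly random $(j+\delta)$-dimensional subspace of the hyperplane annihilating $b(a,y)$. All the subspaces just mentioned have dimension $O(\sqrt w)$. So, by Lemma~\ref{kernels}(i) and (ii), $y$ is good with probability at least $2^{-j(j+4)-3}$ when $w$ is large. The expected number of good elements is therefore at least
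\[
\big(2^{\lfloor w/5\rfloor}-1\big)\,2^{-j(j+4)-3}=2^{w/10-O(\sqrt w)} .
\]

Distinct non-zero $y,y'\in L_s$ are linearly independent, so $M_y$ and $M_{y'}$ are independent random maps. Hence the variance of the number of good elements is at most its mean. By Chebyshev's inequality there is a good element with probability $1-o(1)$. Let $y_s$ be the first one in some fixed ordering.

The choice of $y_0$ is made in the same way, using that each $M_y$ is injective with probability at least $1/4$.
\end{proof}

For $1\leq s\leq4$, the space $b(K,y_s)$ has codimension $j+\delta$. Enlarge it by $\delta$ vectors to a space $W_s$ of codimension $j$. Now (C1) and (C2) hold. The annihilators of the $W_s$ are independent, so $W\to C_1\oplus\dots\oplus C_4$ is surjective.

Finally reveal $b$ on $K_0\times K_0$. No choice so far has depended on this, so $\bar b$ is a uniformly random alternating map on $\bar K$. On a complement to $A_s$ in $\bar K$, the map $\Phi_{st}$ is then a uniformly random linear map from a space of dimension $n-j$ to one of dimension $j^2$. By Lemma~\ref{kernels}(iii), condition (C3) fails with probability at most $16\cdot2^{j^2+j-n}=o(1)$.

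For $0\neq v\in\bar K$, the map $\bar b(v,\cdot)\colon\bar K/\langle v\rangle\to W$ is uniformly distributed. The image of $A_1\oplus\dots\oplus A_4$ in its domain has dimension at least $4j-1$. So all the $\Phi_{st}(v)$ vanish with probability at most $2^{-4j(4j-1)}$. Since $16j^2=8w/5-O(\sqrt w)$, condition (C4) fails with probability at most $2^{n-4j(4j-1)}=o(1)$.
\end{proof}

\section{Frames}\label{frames}

There is no probability in the constructions of this section. We work in finite two-sorted structures $(V,W,b)$, where $V$ and $W$ are vector spaces and $b\colon V\times V\to W$ is alternating and bilinear.

\subsection{Second order arithmetic}

The following lemma is of a standard kind.

\begin{lemma}\label{arithmetic}
Let $J$ be a definable set of size $j\geq2$ with a definable linear order, and suppose that some definable family consists of all binary relations on $J$. Identify $J$ with $[j]$, and $J^3$ with $[j^3]$ by expansion in base $j$. Then:
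\begin{enumerate}[(i)]
\item addition and multiplication on $[j^3]$ are definable;
\item for any definable family of proper subsets $S$ of $J^3$, the size $|S|$ is a definable function of the parameters of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $J\to J^3$ is given by three binary relations, so we may quantify over such functions. Suppose that $F\colon J\times J^3\to J^3$ is a definable partial function, and put $z_{i+1}=F(i,z_i)$. It follows that $z_i$ is a definable partial function of $z_0$ and $i$, for $0\leq i\leq j$. We refer to this as iteration.

Iterating the successor function gives $z+i$. Iterating $z\mapsto z+j$ gives $z+ij$, and iterating $z\mapsto z+j^2$ gives $z+ij^2$. So addition is definable. Iterating $z'\mapsto z'+z$ from $0$ gives $iz$ for $i\leq j$. Multiplication is then given by
\[
(i_0+i_1j+i_2j^2)z=i_0z+j\big(i_1z+j(i_2z)\big),
\]
in which no intermediate value exceeds the final one.

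For (ii), use three nested iterations. Count the points of $S$ with given first two coordinates, add these counts over the second coordinate, and then add over the first.
\end{proof}

\subsection{Construction of a frame}

\begin{definition}
Put $U=V\oplus W$, with $\dim V=d$ and $\dim U=m$. A \emph{frame} is an ordered basis $B=(u_0,\ldots,u_{m-1})$ of $U$, consisting of a basis of $V$ followed by a basis of $W$. A list of formulas \emph{defines} the frame if it defines
\begin{enumerate}[(i)]
\item the set $B$, and the relations $<$, $+$ and $\times$ transported to $B$ from $[m]$;
\item the relation `$u_i$ occurs in the expansion of $u$' on $B\times U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{test}
Given a list of formulas with parameter variables $\bar y$, there is a formula $\chi(\bar y)$ which holds in a finite structure $(V,W,b)$ exactly when the list defines a frame.
\end{lemma}

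\begin{proof}
Let $\chi$ say that $B\subseteq V\cup W$ is linearly ordered, with the elements of $V$ first, and that $+$ and $\times$ obey their recursive definitions along this order. Let it also say that the relation in (ii) gives an injective homomorphism from $U$ to the power set of $B$ under symmetric difference, taking each $u\in B$ to $\{u\}$. In a finite structure the recursions have unique solutions, and the homomorphism is an isomorphism.
\end{proof}

\begin{theorem}\label{frame}
There is a list of formulas with the following property. If $(d,w)\in D_m$, $j\geq55$, and $b\in\Alt(d,w)$ has a configuration, then the list defines a frame in $(V,W,b)$ for some choice of parameters.
\end{theorem}

\begin{proof}
We use the notation of Definition~\ref{configuration}. By (C2), all the spaces and maps appearing there are definable.

By (C3), we can name elements of $\bar K$ which induce isomorphisms $A_1\to C_t$ and $A_s\to C_1$. These identify all eight spaces $A_s,C_t$ definably with $A_1$. By (C3) again, the endomorphisms of $A_1$ form a definable family. So do the subspaces of $A_1$, being kernels of endomorphisms.

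\begin{claim}
There is a definable linearly ordered basis $J$ of $A_1$, with definable coordinates, which satisfies the hypotheses of Lemma~\ref{arithmetic}.
\end{claim}

\begin{proof}[Proof of Claim]
Let $e_0,\ldots,e_{j-1}$ be any basis. Name the endomorphisms $T\colon e_i\mapsto e_{i-1}$ and $T'\colon e_i\mapsto e_{i+1}$, where $e_{-1}=e_j=0$. The non-zero $T$-invariant subspaces are the $\langle e_0,\ldots,e_i\rangle$, and the non-zero $T'$-invariant subspaces are the $\langle e_i,\ldots,e_{j-1}\rangle$. Thus $J=\{e_0,\ldots,e_{j-1}\}$ is the set of $e\neq0$ such that $\{0,e\}$ is the intersection of a $T$-invariant and a $T'$-invariant subspace.

We have $i\leq l$ if and only if every $T$-invariant subspace containing $e_l$ contains $e_i$. The coefficient of $e_i$ in $x$ is zero if and only if $x$ lies in every subspace containing $J\setminus\{e_i\}$. Finally, the matrices of the endomorphisms of $A_1$ run through all binary relations on $J$.
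\end{proof}

Say that a definable vector space \emph{fits in $k$ blocks} if it has a definable linear embedding in $\F_2^{[k]\times J\times J}$. This means that the relation `the image of $x$ has a $1$ in position $p$' is definable. By the claim, $C_1$ fits in one block. By (C4), the matrices of the $\Phi_{st}$ show that $\bar K$ fits in $16$ blocks.

Using (C1), name $y'\in V$ with $b(a,y')\notin W_1$. The map
\[
K\to\bar K\oplus C_1,\qquad v\mapsto\big(v+\langle a\rangle,\ b(v,y')+W_1\big)
\]
is injective, so $K$ fits in $17$ blocks. By \eqref{embeddings}, $b(K,y_0)$ is definably isomorphic to $K$. It has codimension $\delta\leq4$ in $W$. On naming a basis for a complement, we see that $W$ fits in $18$ blocks. By \eqref{embeddings} again, $V$ fits in $36$ blocks.

Since $j\geq55$, we obtain a definable linear embedding $\iota\colon U\to\F_2^P$, where $P$ is a proper subset of $J^3$, and where all positions used for $V$ precede those used for $W$. Let $P_0$ be the definable set of positions which occur as the first non-zero position of some $\iota(u)$. By Gaussian elimination, restriction to $P_0$ gives an isomorphism $U\to\F_2^{P_0}$.

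Let $B$ consist of the inverse images of the standard basis vectors, ordered as in $P_0$. Then $B$ is a frame, and its coordinates are definable. By Lemma~\ref{arithmetic}(ii), the map which sends $p\in P_0$ to its number of predecessors in $P_0$ is definable. Together with Lemma~\ref{arithmetic}(i), this defines $+$ and $\times$ on $B$.
\end{proof}

Fix this list of formulas, and the corresponding $\chi$ from Lemma~\ref{test}. A \emph{defined frame} will mean a frame defined by this list from a tuple satisfying $\chi$.

\begin{definition}
Let $\cF$ be the class of groups $G$ of order at least $2^9$ such that $V=G/Z(G)$ and $W=Z(G)$ are elementary abelian $2$-groups, and such that $(V,W,b)$ has a defined frame, where $b$ is the commutator map.
\end{definition}

The structure $(V,W,b)$ and the squaring map $q\colon V\to W$ are interpretable in $G$ without parameters. Thus $\cF$ is defined among finite groups by one sentence. A frame of $G\in\cF$ has $\log_2|G|$ elements.

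\begin{corollary}\label{density}
We have $\mu_N(\cF)\to1$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{model}, \ref{exists} and \ref{frame} with the observation following \eqref{embeddings}.
\end{proof}

\subsection{Comparing frames}

The \emph{table} of a frame is the string of coefficients of $u_k$ in $b(u_i,u_l)$, for $i,l<d\leq k<m$, listed in the lexicographic order of $(i,l,k)$. A defined frame is \emph{least} if no defined frame has a lexicographically smaller table.

\begin{lemma}\label{compare}
Let $G\in\cF$ have order $2^m$, and let $B$ be a defined frame, identified with $[m]$.
\begin{enumerate}[(i)]
\item The subsets of $B$ form a definable family, as do the binary relations on $[\lfloor\sqrt m\rfloor]$. The size of a proper subset of $B$ is a definable function of the subset.
\item If $B'$ is another defined frame, then the order isomorphism $B'\to B$ is definable from the two parameter tuples.
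\item There is a formula in the language of $(V,W,b)$ which says that a parameter tuple defines a least frame. If $(V,W,b)$ has no non-trivial automorphism, then there is just one least frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subsets of $B$ are the supports of the elements of $U$. Put $h=\lfloor\sqrt m\rfloor$. The map $(x,y)\mapsto xh+y$ codes binary relations on $[h]$ as subsets of $B$. As $m\geq9$ we have $m<h^3$, and expansion in base $h$ embeds $B$ definably in $[h]^3$. Now use Lemma~\ref{arithmetic}(ii).

(ii) The span $X$ of the predecessors of $u_i'\in B'$ is definable from $u_i'$, using coordinates in $B'$. Consider the elements of $B$ which occur as the first term in the expansion of a non-zero element of $X$. They form a definable set of size $\dim X=i$, so (i) applies.

(iii) By (ii), the lexicographic comparison of two tables is definable. If two frames have the same table, then the linear map taking one to the other is an automorphism of $(V,W,b)$.
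\end{proof}

\section{Limit laws}\label{laws}

\subsection{Non-convergence}

\begin{theorem}\label{mso}
For every monadic second order sentence $\theta$ in the language $\{<,+,\times\}$, there is a first order sentence $\theta^*$ of the language of groups such that, for all $G\in\cF$ of order $2^m$,
\[
G\models\theta^*\iff([m],<,+,\times)\models\theta .
\]
\end{theorem}

\begin{proof}
Let $\theta^*$ say that some tuple satisfies $\chi$ and that $\theta$ holds in the frame which it defines, with set variables ranging over $U$. By Lemma~\ref{test}, every tuple satisfying $\chi$ gives the correct truth value.
\end{proof}

\begin{corollary}\label{parity}
With $\theta$ as above and $m=\lfloor\log_2N\rfloor$, the difference between $\mu_N(\theta^*)$ and the truth value of $\theta$ in $[m]$ tends to $0$. In particular, Theorem~\ref{A}(i) holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{model} and Corollary~\ref{density}, almost all groups of order at most $N$ lie in $\cF$ and have order $2^m$. For the last assertion, let $\theta$ say that the greatest element is odd.
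\end{proof}

Passing to residue classes of $m$ does not restore convergence, since $\theta$ may equally say that $\lfloor\sqrt m\rfloor$ is even.

\subsection{Limiting probabilities}

A frame is constructed from commutators alone. The squaring map is therefore still available as a source of independent random bits.

\begin{theorem}\label{simulate}
Let $(a_k)_{k\geq1}$ be a computable sequence of rationals in $[0,1]$. There are a sentence $\sigma$, computable from a program for the sequence, and a non-decreasing integer-valued function $k(m)$ taking every sufficiently large value, such that $\mu_N(\sigma)-a_{k(m)}\to0$.
\end{theorem}

\begin{proof}
Put $t_k=\min(\lfloor2^ka_k\rfloor,2^k-1)$, so that $|2^{-k}t_k-a_k|\leq2^{-k}$. Take a one-tape Turing machine which runs for ever and \emph{announces} $t_1,t_2,\ldots$ in turn. It announces $t_k$ by entering a distinguished state while its tape begins with the $k$ binary digits of $t_k$, followed by a blank. Let $k(m)$ be the number of announcements in the first $h-1$ steps, where $h=\lfloor\sqrt m\rfloor$. This function is non-decreasing and unbounded, and rises by at most $1$ at a time.

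The first $h-1$ steps are described by a fixed number of binary relations on $[h]$. By Lemma~\ref{compare}(i), the last string announced in this time is definable in any defined frame. For a frame $(u_0,\ldots,u_{m-1})$ and $i<d$, let $r_i$ be the coefficient of $u_d$ in $q(u_i)$. Let $\sigma$ say that $G\in\cF$ and that, in some least frame, $r_0\ldots r_{k(m)-1}$ lexicographically precedes the last string announced. This is first order, by Lemma~\ref{compare}(iii).

Let $(d,w)\in D_m$, and let $q\in\Quad(d,w)$ be uniformly random. By Lemma~\ref{rigid} and Theorem~\ref{exists}, with probability $1-o(1)$ its polarisation $b$ has a configuration and no non-trivial automorphism. Condition on such a $b$. For large $m$ there is then a unique least frame, and it depends only on $b$. The tuple $(q(u_i))_{i<d}$ is uniformly distributed in $W^d$, so the $r_i$ are independent fair bits. Since $k(m)<h\leq d$, the conditional probability of $\sigma$ is exactly $2^{-k(m)}t_{k(m)}$. The result follows from Theorem~\ref{model}.
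\end{proof}

\begin{corollary}\label{limits}~
\begin{enumerate}[(i)]
\item The limits $\lim_N\mu_N(\sigma)$ which exist are exactly the limits of convergent computable sequences of rationals in $[0,1]$.
\item The set $\{\sigma:\mu_N(\sigma)\to1\}$ is $\Pi^0_3$-complete under many-one reductions.
\end{enumerate}
\end{corollary}

\begin{proof}
The rational number $\mu_N(\sigma)$ is computable from $N$ and $\sigma$. This gives one inclusion in (i), and shows that the set in (ii) is $\Pi^0_3$. The other inclusion in (i) follows from Theorem~\ref{simulate}.

Finiteness of a computably enumerable set is a $\Sigma^0_2$-complete property \cite{Soare}. So any $\Pi^0_3$ set can be written as $\{e: R_{e,x}\text{ is finite for all }x\}$, where the sets $R_{e,x}$ are uniformly computably enumerable. Given $e$, enumerate the pairs $(x,y)$ with $y\in R_{e,x}$, without repetition and with at most one pair at each stage. Put $a_k=1-2^{-x}$ if $(x,y)$ appears at stage $k$, and $a_k=1$ if no pair appears. Then $a_k\to1$ if and only if every $R_{e,x}$ is finite. Theorem~\ref{simulate} supplies the reduction.
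\end{proof}

\section{Definability on almost all finite groups}\label{descr}

\subsection{Descriptive complexity}

Here a group is given by its multiplication table on a set $[n]$. Write $\BIT(x,y)$ if the coefficient of $2^x$ in the binary expansion of $y$ is $1$. We use two standard results. A property of tables is in (logarithmic-time) uniform $\mathrm{AC}^0$ if and only if it is first order definable with $<$ and $\BIT$ \cite{BIS}. It is decidable in polynomial time if and only if it is definable in least fixed point logic with $<$; this is the Immerman--Vardi theorem (see \cite{Immerman}).

\begin{theorem}\label{capture}
Let $\cP\subseteq\cF$ be closed under isomorphism. Then $\cP$ is first order definable in the language of groups if and only if it is in uniform $\mathrm{AC}^0$. It is definable in least fixed point logic if and only if it is decidable in polynomial time.
\end{theorem}

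\begin{proof}
The implications from left to right are immediate from the results quoted. For the converses, it suffices to interpret in each $G\in\cF$, from any defined frame, a group on $[2^m]$ isomorphic to $G$, together with $<$ and $\BIT$. We can then translate the given sentence and quantify existentially over the parameters of the frame.

Identify $U$ with $[2^m]$ by reading coordinates as binary digits. The order is clearly definable. In $[m]$, the powers of two are definable from multiplication, and the exponent of a power of two is the number of smaller powers. By Lemma~\ref{compare}(i), the binary expansion of an element of $[m]$ is therefore definable. This gives the inclusion $[m]\to[2^m]$, and with it $\BIT$.

Let $c\colon V\times V\to W$ be the bilinear map with
\[
c(u_i,u_l)=\begin{cases}b(u_i,u_l)&\text{if }i<l,\\ q(u_i)&\text{if }i=l,\\ 0&\text{if }i>l.\end{cases}
\]
Then $c(x,x)=q(x)$. Each coordinate of $c(x,x')$ is a sum over $i$ of a sum over $l$ of definable bits. The parity of a subset of $B$ is definable in monadic second order logic from the order, and applying this twice shows that $c$ is definable. Now \eqref{product} defines on $U$ the group $G_q\cong G$.
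\end{proof}

\begin{theorem}\label{variables}
There is $k$ such that every $G\in\cF$ is the only finite model, up to isomorphism, of some first order sentence with $k$ variables.
\end{theorem}

\begin{proof}
Fix a defined frame of $G$. The statement `$x$ is the $i$th element of the frame' can be written with a number of variables independent of $i$, by re-using variables along the successor relation. Take the sentence which says that the group lies in $\cF$, and has a defined frame with the same $m$ and $d$, the same table, and the same coordinates for each $q(u_i)$, as the chosen one. These data determine $q$, and so determine the group.
\end{proof}

\subsection{Asymptotic classes of groups}

Recall from \cite{AMSW} that a class of finite structures is a \emph{weak multidimensional asymptotic class} if, for each formula $\varphi(\bar x,\bar y)$, there are finitely many real-valued functions on the class such that each $|\varphi(M,\bar a)|$ is asymptotic to the value at $M$ of one of them. By \cite[Lemma 2.1.6]{AMSW}, no formula can then define, in members of the class, arbitrarily long sequences of non-empty sets whose sizes double at each step.

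\begin{corollary}\label{mac}
A weak multidimensional asymptotic class of groups contains only finitely many members of $\cF$, up to isomorphism. In particular, its $\mu_N$-measure tends to $0$.
\end{corollary}

\begin{proof}
Let $G\in\cF$ have order $2^m$. Take the spans of the initial segments of a defined frame in $W$, and the inverse images in $G$ of the spans of its initial segments in $V$. These subgroups lie in one definable family, and have orders $1,2,4,\ldots,2^m$.
\end{proof}

\section{Further observations}\label{further}

We have made no attempt to keep our sentences short, and the proofs do not locate the point at which convergence first fails.

\begin{question}
What is the least number of quantifier alternations in a sentence $\sigma$ for which $\mu_N(\sigma)$ does not converge?
\end{question}

Section~\ref{random} uses the fact that $2\dim W-\dim V$ is bounded. This was forced by the enumeration, but one can also prescribe the two dimensions. In view of the contrast between rational and irrational exponents in \cite{SS}, we ask the following.

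\begin{question}
Let $\alpha>0$ be irrational. Is there a zero--one law for $G_q$, where $q$ is uniformly distributed in $\Quad(\lfloor\alpha w\rfloor,w)$ and $w\to\infty$?
\end{question}

\end{document}
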